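\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{conj}[rema]{Conjecture}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{rmk}[rema]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof:}\hspace{2mm}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\rad}{\mathfrak r}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The Image Conjecture in Several Variables]
{The Image Conjecture for Classical Orthogonal Polynomials in Several Variables}
\author{Claude}
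\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove a valuative test for the vanishing of all moments of a
regular function. With it we decide Zhao's Image Conjecture for the
classical orthogonal polynomials in every dimension, provided that $1$
and the parameters are linearly independent over $\Q$: it holds exactly
when the weight has at most two Hermite factors and no ball factor of
dimension at least three. On the disc we settle all parameters: for a
nonconstant weight the conjecture holds if and only if the exponent is
irrational. We also prove its strong form for the Laguerre, Gegenbauer
and simplex weights outside a discrete set of exponents, and extend the
theorem of Duistermaat and van der Kallen to all weights $h^s$ with
$s>0$ irrational.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

{\it The Mathieu Conjecture} \cite{M} predicted that if all positive
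powers of a finite-type function $f$ on a compact connected Lie group
have integral zero, then so does $gf^m$ for each finite-type $g$ and all
large $m$. It was meant as a route to {\it the Jacobian Conjecture}, and
Duistermaat and van der Kallen \cite{DK} proved it for tori. Zhao
\cite{Z} isolated the underlying notion of a Mathieu subspace and posed
{\it the Image Conjecture for classical orthogonal polynomials}. This is
the same assertion for the Hermite, Laguerre, simplex and ball weights
and their products, in any number of variables.

In one variable, van den Essen and Zhao \cite{EZ} showed that the
conjecture amounts to the vanishing of a radical. They proved it for the
Hermite weight and for the Laguerre weights with rational exponent.
Jacobi weights with certain integer or half-integer exponents are
treated in \cite{P} and \cite{FPYZ}.

The picture in several variables changed in 2026. Alp\"oge disproved the
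Jacobian Conjecture in dimension three (see \cite{G}), and Long disproved
the Mathieu Conjecture for every nonabelian group \cite{L2}, \cite{L3}.
For products of Hermite weights Zhao's conjecture is {\it the Gaussian
Moments Conjecture} of \cite{DEZ}. This is false in three or more
variables by Long \cite{L1} and true in two by Wilson \cite{W}. For the
other families we know of no positive result in several variables beyond
consequences of \cite{DK}.

The main result of this paper, Theorem \ref{T4.1}, decides the
conjecture in all dimensions and for almost all parameters. Apart from
rotational symmetry in dimension three, the only possible cause of
failure is a linear relation over $\Q$ among $1$ and the parameters.
Such relations do matter: on the disc, the conjecture holds for every
irrational exponent and fails for every nonzero rational one (Corollary
\ref{C5.3}). We do not settle all parameters; Remark \ref{R6.5} says
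what is left.

The paper is arranged as follows. Section \ref{S2} fixes the weights and
states the conjecture. In section \ref{S3} we prove our main tool, which
attaches a divisorial valuation to any function whose moments vanish
(see Theorem \ref{T3.1}). Section \ref{S4} deduces the classification
and computes the radical; its negative half rests on the examples of
section \ref{S5}. In section \ref{S6} we allow relations among the
parameters, and prove the strong form of the conjecture for the standard
one-parameter families outside a discrete set (see Corollary
\ref{C6.2}). Finally, section \ref{S7} gives a weighted version of the
theorem of \cite{DK}, and shows that the Mathieu Conjecture for $SU(2)$
becomes true after an arbitrarily small irrational deformation of Haar
measure.

\section{\bf Classical Measures and the Image Conjecture}\label{S2}

Let $V$ be a subspace of a commutative $\C$-algebra. Its {\it radical}
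$\rad(V)$ consists of the $f$ with $f^m\in V$ for all large $m$. We call
$V$ a {\it Mathieu subspace} if, for each $f\in\rad(V)$ and each $g$, we
have $gf^m\in V$ for all large $m$.

A {\it classical measure} $d\sigma=w\,dx$ on $B\subset\R^n$ is a product
of factors of the following kinds, in separate variables. All {\it
parameters} $a$, $a_i$ are positive real numbers.
\begin{enumerate}
\item[$1)$] {\it Hermite}: the weight $e^{-x^2}$ on $\R$.
\item[$2)$] {\it Laguerre}: the weight $h^{a-1}e^{-x}$ on $(0,\infty)$,
where $h=x$.
\item[$3)$] {\it Simplex}: the weight $\prod_{i=0}^d h_i^{a_i-1}$ on the
set where all $h_i>0$. Here $d\ge1$, $h_i=x_i$ for $i\ge 1$, and
$h_0=1-\sum_{i=1}^d x_i$. For $d=1$ this is the Jacobi weight, up to an
affine change of variable.
\item[$4)$] {\it Ball}: the weight $h^{a-1}$ on the unit ball of $\R^d$,
where $d\ge 2$ and $h=1-|x|^2$. For $d=2$ we call it a {\it disc}.
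\end{enumerate}
Listing the polynomials $h_i$ and the parameters of all factors
together, we write
\[
w=e^{-q}\prod_{i=1}^k h_i^{a_i-1},
\]
where $q$ is the sum of the Laguerre variables and the squares of the
Hermite variables. With $\Lambda_i=w^{-1}\circ\p_i\circ w$, set
\[
\im'\Lambda=\C[x]\cap\sum_{i=1}^n\Lambda_i\C[x],\qquad
V_\sigma=\Big\{f\in\C[x]\,\Big|\,\int_B f\,d\sigma=0\Big\}.
\]

\begin{conj}\label{Conj}
$(${\bf Image Conjecture}, \cite[Conjecture 3.1]{Z}$)$
For every classical measure, $\im'\Lambda$ is a Mathieu subspace of
$\C[x]$.
\end{conj}

Following \cite{EZ}, we call the assertion $\rad(V_\sigma)=\{0\}$ the
{\it strong form} of the conjecture. The next lemma, essentially
contained in \cite{Z}, lets us work with $V_\sigma$ throughout.

\begin{lemma}\label{L2.2}
The space $\im'\Lambda$ is either $V_\sigma$ or $\C[x]$. It is
$V_\sigma$ if no parameter equals $1$.
\end{lemma}

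\pf The elements of $\im'\Lambda$ are the polynomials of the form
\[
\delta(\xi)=\mathrm{div}\,\xi-\xi(q)+\sum_i(a_i-1)\,\xi(h_i)/h_i
\]
with $\xi$ a polynomial vector field. Call $\xi$ {\it tangent} if
$h_i\mid\xi(h_i)$ for all $i$. Then $\delta(\xi)\in V_\sigma$, by
Stokes' theorem for large $a_i$ and by analyticity for all $a_i>0$.

Let $\epsilon$ be the Euler field of the factor containing $x_i$.
According to the kind of this factor, multiply a monomial $x^u$ by
$\p_i$, $x_i\p_i$, $x_i(\p_i-\epsilon)$ or $\p_i-x_i\epsilon$. The
result is a tangent field $\xi$ for which $\delta(\xi)$ is a nonzero
multiple of $x_ix^u$ modulo terms of lower degree. Hence these
polynomials span the hyperplane $V_\sigma$. If no $a_i$ is $1$, then
$\delta(\xi)$ is a polynomial only for tangent $\xi$, since the $h_i$
are distinct irreducible polynomials.
\epfv

Put $h=\prod h_i$, $U=\{x\in\C^n\mid h(x)\neq0\}$ and
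$\omega_0=dx_1\wedge\dots\wedge dx_n/h$. On the algebraic differential
forms on $U$ define
\begin{align}\label{nabla}
\nabla=d+\theta\wedge,\qquad \theta=\sum_i a_i\frac{dh_i}{h_i}-dq.
\end{align}

\begin{lemma}\label{L2.3}
If no parameter is an integer, there is a linear map
$\cL:\Omega^n(U)\to\C$ which vanishes on $\nabla\Omega^{n-1}(U)$ and
satisfies $\cL(g\omega_0)=\int_B g\,d\sigma$ for all $g\in\C[x]$.
\end{lemma}

\pf Regard $I(a,g)=\int_B g\,d\sigma$ as a function of the parameters.
By the classical Gamma-function evaluations of the moments, it extends
holomorphically to the connected set $(\C\setminus\Z)^k$. Set
$\cL(gh^{-N}\omega_0)=I(a_1-N,\dots,a_k-N,g)$, which does not depend on
how the form is written. For a fixed $\eta\in\Omega^{n-1}(U)$, the
number $\cL(\nabla\eta)$ is holomorphic in $a$. By Stokes' theorem it
vanishes when all $\mathrm{Re}\,a_i$ are large, so it vanishes
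identically.
\epfv

\section{\bf A Valuative Test for Vanishing Moments}\label{S3}

In this section $U$ is any smooth irreducible complex affine variety of
dimension $n\ge1$, the $h_i$ are units of $\cO(U)$, $q\in\cO(U)$ and
$a_i\in\C$. We define $\nabla$ by Eq.\,(\ref{nabla}).

A {\it divisorial valuation} $v$ of $\C(U)$ is the order of vanishing
along a prime divisor on a smooth variety birational to $U$. For a
nonzero rational $n$-form $\omega$, let $A_\omega(v)$ be one plus the
order of $\omega$ along that divisor. Thus
$A_{g\omega}(v)=A_\omega(v)+v(g)$.

\begin{theo}\label{T3.1}
Let $\cL:\Omega^n(U)\to\C$ be a linear map which vanishes on
$\nabla\Omega^{n-1}(U)$. Let $\omega\in\Omega^n(U)$ and
$0\ne f\in\cO(U)$ satisfy $\cL(\omega)\ne0$ and $\cL(f^m\omega)=0$ for
all $m\geq1$. Then there is a divisorial valuation $v$ such that
$v(f)>0$, $v(q)\ge0$ and
\begin{align}\label{key}
A_\omega(v)+\sum_i a_i\,v(h_i)\in\{0,-1,-2,\dots\}.
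\end{align}
\end{theo}

The divisors along which $f$ vanishes already play the central role in
\cite{DK}, where they are studied analytically. Our proof is algebraic
and borrows from the theory of Bernstein polynomials and Mellin
transforms \cite{K}, \cite{LS}. Lemmas \ref{L3.2} and \ref{L3.3} below
are versions with a parameter of known arguments for logarithmic
complexes; see \cite{ESY} and \cite{EV}, respectively.

Let $U_f=\{f\ne0\}\subset U$. By resolution of singularities, there is a
smooth projective variety $Y\supset U_f$ with the following properties:
$E=Y\setminus U_f$ is a simple normal crossings divisor; $q$ extends to
a morphism $Y\to\mathbb P^1$; and the inclusion $U_f\subset U$ extends
to a proper birational morphism $\pi:Y^\circ\to U$ on an open set
$Y^\circ\subset Y$.

Let $P$ be the polar divisor of $q$. It is disjoint from $Y^\circ$. Let
$E_j$ $(j\in J)$ be the components of $E$ not contained in $P$, let
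$v_j$ be their valuations, and put $N_j=v_j(f)$. Note that
$v_j(q)\ge0$.

Let $s$ be an indeterminate. For $D=\sum_{j\in J}d_jE_j$ with
$d_j\in\Z$, consider the complex of Zariski sheaves
\[
\cC(D)=\Omega_Y^\bullet(\log E)(D)(*P)[s],\qquad
\nabla_s=\nabla+s\,\frac{df}{f}\wedge ,
\]
where $(*P)$ allows poles of any order along $P$. Its differential is
$\C[s]$-linear, so the hypercohomology $G(D)=\mathbb H^n(Y,\cC(D))$ is a
$\C[s]$-module. We shall use local coordinates $x_1,\dots,x_n$ in which
$E$ is a union of coordinate hyperplanes, and Cartan's formula
\begin{align}\label{cartan}
\nabla_s\iota_\xi+\iota_\xi\nabla_s
=\mathrm{Lie}_\xi+\iota_\xi(\theta+s\,df/f).
\end{align}

\begin{lemma}\label{L3.2}
The $\C[s]$-module $G(D)$ is finitely generated.
\end{lemma}

\pf For an effective divisor $R$ supported on $P$, let $\cC_R$ be the
subcomplex of $\cC(D)$ with terms
$\Omega^i_Y(\log E)(D+R+iP)[s]$. Each term has finitely generated
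cohomology over $\C[s]$, because $Y$ is projective. Hence $\cC_0$ has
finitely generated hypercohomology. As $\cC(D)$ is the union of the
$\cC_R$, it suffices to show that $\cC_{R+E'}/\cC_R$ is exact for each
component $E'$ of $P$.

Locally let $E'=\{x_1=0\}$, and let $e>0$ be its multiplicity in $P$.
The function $1/q$ is a local equation of $P$. So contraction with
$\xi=q^{-1}x_1\p_1$ preserves both $\cC_R$ and $\cC_{R+E'}$. We have
\[
\mathrm{Lie}_\xi\,\eta=q^{-1}\Big(\mathrm{Lie}_{x_1\p_1}\eta
-\frac{dq}{q}\wedge\iota_{x_1\p_1}\eta\Big).
\]
Since $dq/q$ is logarithmic here and $x_1$ divides $1/q$, this operator
is zero on the quotient. Moreover,
\[
\iota_\xi(\theta+s\,df/f)\equiv-x_1\p_1q/q\equiv e \pmod{x_1}.
\]
By Eq.\,(\ref{cartan}), multiplication by $e$ is locally homotopic to
zero on the quotient, which is therefore exact.
\epfv

\begin{lemma}\label{L3.3}
For $j\in J$, the cokernel of $G(D-E_j)\to G(D)$ is annihilated by
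$N_js+\sum_ia_iv_j(h_i)-d_j$.
\end{lemma}

\pf Locally let $E_j=\{x_1=0\}$ and $\xi=x_1\p_1$. Modulo $x_1$ times
logarithmic vector fields, $\xi$ does not depend on the coordinates.
Hence $\iota_\xi$ is a globally defined operator on
$\cC(D)/\cC(D-E_j)$. On this quotient $\mathrm{Lie}_\xi$ acts as
$-d_j$. Since $q$ has no pole along $E_j$, we have
$\xi(q)\in x_1\cO_Y(*P)$, and so $\iota_\xi(\theta+s\,df/f)$ acts as
$\sum_ia_iv_j(h_i)+N_js$. By Eq.\,(\ref{cartan}) the stated polynomial
annihilates the hypercohomology of the quotient. Now use the long exact
sequence.
\epfv

Next we turn elements of $G(D)$ into sequences of moments. As $U$ is
affine, $\cL$ is a functional on
$\mathbb H^n(U,(\Omega^\bullet,\nabla))
=\Omega^n(U)/\nabla\Omega^{n-1}(U)$.
For the proper morphism $\pi$ and the connection
$\mathcal E=(\cO_U,\nabla)$ there is a trace morphism
$\pi_+\pi^*\mathcal E\to\mathcal E$ of $\mathcal D_U$-modules
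\cite[\S2.7]{HTT}. It induces a map
\[
\mathrm{tr}:\mathbb H^n(Y^\circ,(\Omega^\bullet,\nabla))\longrightarrow
\mathbb H^n(U,(\Omega^\bullet,\nabla)).
\]
On top forms the trace is the usual map
$\pi_*\Omega^n_{Y^\circ}\to\Omega^n_U$, which is the identity over
$U_f$. Thus $\mathrm{tr}[\pi^*\eta]=[\eta]$ for $\eta\in\Omega^n(U)$.

Call $D$ {\it admissible} if $d_j\le-1$ whenever $E_j$ meets $Y^\circ$.
Then the sections of $\cC(D)$ are regular on $Y^\circ$. So for each
integer $m\ge0$, the rule $\eta(s)\mapsto f^m\eta(m)$ is a morphism of
complexes $\cC(D)|_{Y^\circ}\to(\Omega^\bullet_{Y^\circ},\nabla)$.
Passing to hypercohomology and applying $\cL\circ\mathrm{tr}$, we obtain
linear maps
\[
\lambda_m:G(D)\to\C,\qquad \lambda_m(s\gamma)=m\,\lambda_m(\gamma).
\]
They are compatible with the maps $G(D')\to G(D)$ for $D'\le D$.

Put $F=\sum_{j\in J}N_jE_j$. For an integer $t\ge1$, the rule
$\eta(s)\mapsto f^t\eta(s+t)$ is an isomorphism of complexes
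$\cC(D)\to\cC(D-tF)$. If $D$ is admissible then so is $D-tF$, and the
induced bijection $\tau_t:G(D)\to G(D-tF)$ satisfies
\begin{align}\label{shift}
\lambda_m(\tau_t\gamma)=\lambda_{m+t}(\gamma).
\end{align}

\noindent\underline{\it Proof of Theorem \ref{T3.1}\,}:
Take $D=-\sum_j A_\omega(v_j)E_j$. It is admissible because
$\pi^*\omega$ is regular. The form $\omega$ is a global section of
$\cC(D)$ of top degree, so it defines a class $[\omega]\in G(D)$. We
have $\lambda_m[\omega]=\cL(f^m\omega)$, which is nonzero only for
$m=0$.

Let $\alpha_j$ be the left hand side of Eq.\,(\ref{key}) for $v=v_j$.
Suppose that no $\alpha_j$ with $N_j>0$ is a nonpositive integer. Then
for each $t\ge1$ the polynomial
\[
b_t(s)=\prod_{j:\,N_j>0}\ \prod_{i=0}^{tN_j-1}(N_js+\alpha_j+i)
\]
satisfies $b_t(0)\neq0$. Applying Lemma \ref{L3.3} repeatedly, we see
that $b_t(s)[\omega]$ comes from $G(D')$, where
$D'=D-t\sum_{N_j>0}N_jE_j$. Since $D'\le D-tF$, Eq.\,(\ref{shift}) gives
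$\gamma_t\in G(D)$ with
\[
\lambda_{m+t}(\gamma_t)=b_t(m)\,\cL(f^m\omega)\qquad(m\ge0).
\]
So the sequence $(\lambda_m(\gamma_t))_{m\geq0}$ has its last nonzero
entry in position $t$.

Let $s$ act on sequences by multiplying the $m$-th entry by $m$. The
sequences attached to elements of $G(D)$ form a finitely generated
$\C[s]$-module by Lemma \ref{L3.2}. Its torsion submodule is therefore
finite dimensional over $\C$. But the sequences attached to
$\gamma_1,\gamma_2,\dots$ are torsion elements, having finite support,
and are linearly independent. This is a contradiction.
\epfv

To apply the theorem we need one standard fact on logarithmic forms.

\begin{lemma}\label{L3.4}
Let $y_1,\dots,y_n\in\C(U)$ be algebraically independent, and write
$A_y$ for $A_\omega$ with $\omega=\bigwedge_i dy_i/y_i$. Then
$A_y(v)\ge0$ for every divisorial valuation $v$. If $A_y(v)=0$, then
some $v(y_i)$ is nonzero, and $v$ is {\em monomial in $y$}: for each
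nonzero Laurent polynomial,
\[
v\Big(\sum_u c_uy^u\Big)=\min_{c_u\ne0}v(y^u).
\]
\end{lemma}

\pf If all $v(y_i)=0$, then $\omega$ has no pole along the divisor and
$A_y(v)\ge1$. Otherwise, after a monomial change of variables in
$GL_n(\Z)$, we may assume $v(y_1)\ne0$ and $v(y_i)=0$ for $i\ge2$. Then
$\omega$ has at most a simple pole, with residue
$\pm v(y_1)\bigwedge_{i\ge2}d\bar y_i/\bar y_i$, where the bar denotes
restriction to the divisor. If $A_y(v)=0$, the residue is nonzero, so
$\bar y_2,\dots,\bar y_n$ are algebraically independent. Hence each
nonzero Laurent polynomial in $y_2,\dots,y_n$ has value $0$. As distinct
powers of $y_1$ have distinct values, the formula follows.
\epfv

\section{\bf The Image Conjecture for Independent Parameters}\label{S4}

Let $\sigma$ be a classical measure with at most two Hermite factors.
Its {\it rotation planes} are its discs, together with the plane of the
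Hermite variables if there are two of them. Say there are $r$ such
planes. In the $j$-th plane, with coordinates $x,x'$, put
$Z_j=x+\sqrt{-1}\,x'$ and $W_j=x-\sqrt{-1}\,x'$. A monomial
$Z^\alpha W^\beta x^\gamma$, where $x^\gamma$ involves only the
remaining variables, has {\it weight} $\alpha-\beta\in\Z^r$. Let
$\Delta(f)\subset\R^r$ be the convex hull of the weights occurring in
$f$.

\begin{theo}\label{T4.1}
Let $\sigma$ be a classical measure such that $1,a_1,\dots,a_k$ are
linearly independent over $\Q$. Then Conjecture \ref{Conj} holds for
$\sigma$ if and only if $\sigma$ has at most two Hermite factors and no
ball factor of dimension at least three. In this case,
\[
\rad(\im'\Lambda)=\{f\in\C[x]\mid 0\notin\Delta(f)\}.
\]
In particular, the radical is $\{0\}$ if there is no rotation plane.
\end{theo}

For two Hermite factors and no others, this is Wilson's theorem
\cite{W}, which the proof does not use.

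\medskip

\pf By Lemma \ref{L2.2} we have $\im'\Lambda=V_\sigma$. The necessity of
the condition is Proposition \ref{P5.2} {\it i}) below, so assume that
it holds.

By rotation invariance, monomials of nonzero weight lie in $V_\sigma$.
If $0\notin\Delta(f)$, some linear form is positive on the weights of
$f$. Then for each $g$ it is positive on the weights of $gf^m$ for large
$m$, whence $gf^m\in V_\sigma$. It remains to prove that
$0\notin\Delta(f)$ for every nonzero $f\in\rad(V_\sigma)$.

Choose $N\geq 1$ with $f^{Nm}\in V_\sigma$ for all $m\ge1$. Since
$\int_Bd\sigma>0$, Lemma \ref{L2.3} and Theorem \ref{T3.1} apply to
$f^N$ and $\omega_0$. Let $v$ be the resulting valuation, so that
$v(f)>0$ and $v(q)\geq0$. By Eq.\,(\ref{key}) the sum $\sum a_iv(h_i)$
is an integer. The independence of the parameters gives
\[
v(h_i)=0\quad\text{for all }i,\qquad A_{\omega_0}(v)\le0 .
\]

Let $t_1,\dots,t_{n-r}$ be the products $Z_jW_j$ together with the
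variables outside the rotation planes. We claim that all $v(t_l)\ge0$.
The Laguerre and simplex variables are among the $h_i$. For a disc,
$Z_jW_j=1-h_i$ for some $i$. Finally, subtracting the Laguerre variables
from $q$ leaves $0$, the square of the only Hermite variable, or the
product $Z_jW_j$ of the Hermite plane. This proves the claim.

Take $y=(Z_1,\dots,Z_r,t_1,\dots,t_{n-r})$. Since
$dZ_j\wedge dW_j=(dZ_j/Z_j)\wedge d(Z_jW_j)$ and $v(h)=0$, we have
\[
A_{\omega_0}(v)=A_y(v)+\sum_lv(t_l).
\]
All terms on the right are nonnegative, so all are zero. By Lemma
\ref{L3.4}, $v$ is monomial in $y$. Distinct monomials
$Z^\alpha W^\beta x^\gamma$ are distinct Laurent monomials in $y$, and
the value of such a monomial is $\sum_j(\alpha_j-\beta_j)v(Z_j)$. Thus
$v(f)>0$ says that this linear form is positive on every weight of $f$.
Hence $0\notin\Delta(f)$.
\epfv

\section{\bf Some Cases in Which the Conjecture Fails}\label{S5}

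All our examples come from one computation. For the exponent $a=1/2$ it
is due to Long \cite{L3}, and the homogeneous polynomial used below for
balls is van Rijn's \cite{R}. What we add is that the computation works
for every rational exponent.

For $G\in\C[z^{\pm1},t]$, let $M_a(G)$ be the constant term in $z$ of
$\int_0^1G\,at^{a-1}dt$.

\begin{lemma}\label{L5.1}
Let $\ell,j,e$ be positive integers, $a=\ell/j$, and
\[
F_e(z,t)=z^{-1}(1+z)\big(1-(1+z)^jt\big)^e .
\]
Then $M_a(F_e^m)=0$ and $M_a(z^\ell F_e^m)>0$ for all $m\ge\ell$.
\end{lemma}

\pf For small real $z$, the substitution $u=(1+z)^jt$ gives
\begin{align*}
\int_0^1F_e^m\,at^{a-1}dt
&=z^{-m}(1+z)^{m-\ell}\int_0^{(1+z)^j}(1-u)^{em}\,au^{a-1}du\\
&=c\,z^{-m}(1+z)^{m-\ell}+O(z),
\end{align*}
where $c=\int_0^1(1-u)^{em}au^{a-1}du>0$. The main term is a Laurent
polynomial whose highest term is $cz^{-\ell}$. Both assertions follow.
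\epfv

\begin{propo}\label{P5.2}
Let $\sigma$ be a classical measure. Then $V_\sigma$ is not a Mathieu
subspace if the factors of $\sigma$ include any of the following:
\begin{enumerate}
\item[{\it i}$)$] three Hermite factors, or a ball of dimension at least
three;
\item[{\it ii}$)$] a disc with rational parameter;
\item[{\it iii}$)$] two Hermite factors and a Laguerre factor with
rational parameter.
\end{enumerate}
\end{propo}

\pf We use polynomials in the variables of the listed factors only, and
normalize all measures to have mass one. Under a rotation of the plane
of $Z$ and $W$, the average of a polynomial is the constant term in $z$
obtained by substituting $Z\mapsto z$ and $W\mapsto |Z|^2/z$.

{\it i}) Three of the variables, $x_1,x_2,x_3$, have a joint
distribution which is invariant under $SO(3)$. Let $Z,W$ belong to the
plane of $x_1,x_2$, put $\rho=ZW+x_3^2$, and set
\[
f=(\rho+Z^2)\big(\rho^2W-Z(2\rho+Z^2)x_3^2\big)^2 .
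\]
This polynomial is homogeneous. So the integrals of $f^m$ and $Z^2f^m$
are positive multiples of their averages over the sphere $\rho=1$. There
$t=x_3^2$ has density $\frac12t^{-1/2}$, and the substitution
$Z\mapsto z$, $W\mapsto(1-t)/z$ sends $f$ to $F_2(z^2,t)$ with $\ell=1$
and $j=2$. By Lemma \ref{L5.1}, $f^m\in V_\sigma$ and
$Z^2f^m\notin V_\sigma$ for all $m\ge1$.

{\it ii}) Write $a=\ell/j$ and $R(Z)=((1+Z)^j-1)/Z$. The variable
$t=1-ZW$ has density $at^{a-1}$. The same substitution sends
\[
f=(1+Z)\big(W-(1-ZW)R(Z)\big)
\]
to $F_1(z,t)$. Hence $f^m\in V_\sigma$ and $Z^\ell f^m\notin V_\sigma$
for all $m\ge\ell$.

{\it iii}) Let $x$ be the Laguerre variable, with parameter $a=\ell/j$.
Then $\rho=ZW+x$ and $t=x/\rho$ are independent, and $t$ has density
$at^{a-1}$. The substitution $Z\mapsto z$, $W\mapsto\rho(1-t)/z$,
$x\mapsto\rho t$ sends $f=(1+Z)(W-xR(Z))$ to $\rho F_1(z,t)$. We
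conclude as in {\it ii}).
\epfv

Together with Theorem \ref{T4.1} and Lemma \ref{L2.2}, this settles two
families for all values of the parameter.

\begin{corol}\label{C5.3}
{\it i}$)$ For the weight $(1-|x|^2)^\alpha$ on the unit ball of $\R^n$,
with $n\ge2$ and $\alpha>-1$, the space $V_\sigma$ is a Mathieu subspace
if and only if $n=2$ and $\alpha$ is irrational.

{\it ii}$)$ For the weight $x_3^\alpha e^{-x_1^2-x_2^2-x_3}$ on
$\R^2\times(0,\infty)$, with $\alpha>-1$, it is a Mathieu subspace if
and only if $\alpha$ is irrational.

For $\alpha\ne0$ the same statements hold for $\im'\Lambda$.
\end{corol}

\section{\bf The Strong Image Conjecture for Dependent Parameters}
\label{S6}

In this section $\sigma$ is a product of Laguerre and simplex factors.
We divide the parameters into {\it blocks}: one for each simplex, and
one containing all Laguerre parameters. For $a\in\R$, let
$\langle a\rangle$ be the element of $(0,1]$ congruent to $a$ modulo
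$\Z$.

\begin{theo}\label{T6.1}
We have $\rad(V_\sigma)=\{0\}$ in each of the following cases.
\begin{enumerate}
\item[{\it i}$)$] The number $1$ is not a $\Q$-linear combination of the
parameters.
\item[{\it ii}$)$] The parameters are rational with common denominator
$N$, and for some integer $l$ prime to $N$ the sum of the
$\langle la_i\rangle$ over each block is at most $1$.
\end{enumerate}
\end{theo}

\begin{corol}\label{C6.2}
Let $n\ge1$ and $\alpha,\beta>-1$. The strong form of Conjecture
\ref{Conj} holds in $n$ variables for
\begin{enumerate}
\item[{\it i}$)$] the Laguerre weight $\prod x_i^\alpha e^{-x_i}$,
except possibly for rational $\alpha$ with denominator less than $n$;
\item[{\it ii}$)$] the simplex weight
$\big(x_1\cdots x_n(1-\sum x_i)\big)^\alpha$, except possibly for
rational $\alpha$ with denominator at most $n$;
\item[{\it iii}$)$] the Gegenbauer weight $\prod(1-x_i^2)^\alpha$ with
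$\alpha\notin\Z$, and the Jacobi weight
$\prod(1-x_i)^\alpha(1+x_i)^\beta$ with
$\alpha,\beta\in\Q\setminus\Z$.
\end{enumerate}
\end{corol}

\pf If all parameters equal one irrational number, use Theorem
\ref{T6.1} {\it i}). If they equal one rational number $a$ with
denominator $N$, choose $l$ with $\langle la\rangle=1/N$. For the Jacobi
weight one of $l=\pm1$ works, because
$\langle\alpha\rangle+\langle\beta\rangle+\langle-\alpha\rangle
+\langle-\beta\rangle=2$.
\epfv

We prepare the proof of the theorem with a formula. Let $v$ be a
divisorial valuation. For a simplex factor $S$, let $\mu_S$ be the least
value of $v$ on its polynomials $h_i$. They add up to $1$, so
$\mu_S\le0$. From each $S$ discard one $h_i$ of value $\mu_S$. The
remaining $h_i$ of all factors form affine coordinates
$y_1,\dots,y_n$ on $\C^n$, and
\begin{align}\label{Asimplex}
A_{\omega_0}(v)=A_y(v)-\sum_S\mu_S .
\end{align}

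\begin{lemma}\label{L6.3}
If $\sigma$ is a product of simplex factors, in each of which the
parameters have sum at most $1$, then $\rad(V_\sigma)=\{0\}$.
\end{lemma}

\pf The parameters lie in $(0,1)$, so Lemma \ref{L2.3} applies. Let
$0\ne f\in\rad(V_\sigma)$ and apply Theorem \ref{T3.1} to a power of
$f$. Let $c_S$ be the sum of the parameters of $S$. By
Eq.\,(\ref{Asimplex}), the left hand side of Eq.\,(\ref{key}) is
\[
A_y(v)+\sum_S\Big(-(1-c_S)\mu_S+\sum_{i\in S}a_i\big(v(h_i)-\mu_S\big)\Big).
\]
Every term is nonnegative, hence zero. So $v$ is monomial in $y$, and
each $v(y_i)$ equals some $\mu_S\le0$. This gives $v(f)\le0$, a
contradiction.
\epfv

The rational case will be reduced to this lemma by a congruence. The use
of large primes for such questions goes back to Boyarchenko (see
\cite{FPYZ}) and \cite{EZ}, and Wilson \cite{W} uses the powers $f^{pm}$
much as we do. The next lemma is the familiar computation behind Dwork's
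congruences. We write $(b)_j=b(b+1)\cdots(b+j-1)$.

\begin{lemma}\label{L6.4}
Fix positive rationals $b,b'$ and a bound $C$. Let $p$ be a large prime
such that $r=pb'-b$ is an integer with $0\le r<p$. Then
\begin{align*}
\mathrm{ord}_p\,(b)_j&=\lceil(j-r)/p\rceil &&(0\le j\le Cp),\\
(b)_{pj}&\equiv(-p)^j(b')_j\pmod{p^{j+1}} &&(0\le j\le C).
\end{align*}
\end{lemma}

\pf The factors divisible by $p$ are $b+r+pi=p(b'+i)$, and $b'+i$ is a
$p$-adic unit for bounded $i$ and large $p$. Counting them gives the
first formula. In each run of $p$ consecutive factors, the others have
product $(p-1)!\equiv-1$ modulo $p$. This gives the second.
\epfv

\noindent\underline{\it Proof of Theorem \ref{T6.1}\,}:
Suppose the radical is not zero. Passing to a power, we find $f\ne0$
with $f^m\in V_\sigma$ for all $m\ge1$.

{\it i}) No parameter is an integer, so Theorem \ref{T3.1} gives a
valuation $v$. The sum $\sum a_iv(h_i)$ is an integer, and by hypothesis
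it must be $0$. Thus $A_{\omega_0}(v)\le0$. By Eq.\,(\ref{Asimplex}) we
get $A_y(v)=0$ and $\mu_S=0$ for all $S$. Since $v$ is monomial in $y$
and $v(q)\ge0$, the Laguerre variables have nonnegative values too. So
all $v(h_i)\ge0$, and $\sum a_iv(h_i)=0$ forces all of them to vanish.
This contradicts Lemma \ref{L3.4}.

{\it ii}) Let $\sigma'$ have the same factors as $\sigma$, with
parameters $a_i'=\langle la_i\rangle$. Write $\bE$ and $\bE'$ for the
normalized integrals. For an exponent $u$, let $|u|_S$ be its degree in
the variables of $S$, and $\|u\|$ its degree in the Laguerre variables.
If $a_i$ denotes the parameter of the variable $x_i$, then
\begin{align}\label{moments}
\bE(x^u)=\prod_{i=1}^n(a_i)_{u_i}\Big/\prod_S(c_S)_{|u|_S}.
\end{align}
These numbers are rational. So by the Nullstellensatz we may assume that
$f$ has coefficients in a number field $K$.

Fix $m\ge1$. By Dirichlet's theorem there are arbitrarily large primes
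$p$ with $pl\equiv1\pmod N$. For these, $r_i=pa_i'-a_i$ is a nonnegative
integer, and by hypothesis the sum of the $r_i$ over each block is less
than $p$. Hence Lemma \ref{L6.4} applies to each $a_i$ and each $c_S$.
Let $r_L$ be the sum of the $r_i$ over the Laguerre block. Since the
ceiling function is subadditive, Eq.\,(\ref{moments}) gives
\begin{align}
\mathrm{ord}_p\,\bE(x^u)&\ge\lceil(\|u\|-r_L)/p\rceil
&&(|u|\le pm\deg f),\label{c1}\\
\bE(x^{pu})&\equiv(-p)^{\|u\|}\,\bE'(x^u)\pmod{p^{\|u\|+1}}
&&(|u|\le m\deg f).\label{c2}
\end{align}

Let $f_e$ be the part of $f$ of lowest degree $e$ in the Laguerre
variables, and write $f^m=\sum b_ux^u$. Let $\mathfrak p$ be a prime of
$K$ over $p$. For large $p$, the coefficients of $f$ and the numbers
$\bE'(x^u)$ in Eq.\,(\ref{c2}) are $\mathfrak p$-integral. The
polynomial $f^{pm}-\sum b_u^px^{pu}$ has coefficients divisible by
$\mathfrak p$. Its monomials have Laguerre degree at least $pem$, so by
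Eq.\,(\ref{c1}) their moments are divisible by $p^{em}$. Using
Eq.\,(\ref{c2}) we obtain
\[
0=\frac{\bE(f^{pm})}{(-p)^{em}}
\equiv\sum_{\|u\|=em}b_u^p\,\bE'(x^u)
\equiv\bE'(f_e^m)^p\pmod{\mathfrak p}.
\]
As this holds for infinitely many $p$, we have $\bE'(f_e^m)=0$ for every
$m\geq1$.

Now $f_e$ is homogeneous in the Laguerre variables. If there are any,
restrict $f_e$ to the hyperplane where their sum is $1$; the restriction
is nonzero. Integrating along rays shows that its moments vanish for the
measure in which the Laguerre block is replaced by a simplex with the
same parameters $a_i'$ (a point, if the block has one element). This is
impossible if no variable remains, and otherwise it contradicts Lemma
\ref{L6.3}.
\epfv

\begin{rmk}\label{R6.5}
{\rm Conjecture \ref{Conj} is not decided here for dependent parameters
outside Proposition \ref{P5.2} and Theorem \ref{T6.1}. In particular,
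the exceptions in Corollary \ref{C6.2} include the Laguerre weight with
$\alpha=0$ and $n\ge2$, which is the Factorial Conjecture of
\cite{EWZ}.}
\end{rmk}

\section{\bf Irrational Weights on Tori and on $SU(2)$}\label{S7}

Theorem \ref{T3.1} also applies in Mathieu's original setting. Let
$\Gamma$ be a compact connected Lie group, $X$ its complexification, and
$h\in\cO(X)$ a nonzero function which is nonnegative on $\Gamma$. For
$s\ge0$, let $V_s$ be the space of $f\in\cO(X)$ with
$\int_\Gamma fh^s=0$, the integral being taken with Haar measure.

By Atiyah's theorem \cite{A}, $s\mapsto\int_\Gamma gh^s$ extends
meromorphically to $\C$ for each $g$, with poles only at negative
rational numbers. So for irrational $s$ the proof of Lemma \ref{L2.3}
gives a functional as in Theorem \ref{T3.1}. Here $U=\{h\ne0\}\subset X$,
$q=0$, $a_1=s$, and $\omega$ is the invariant top form. Consequently,
for each nonzero $f\in\rad(V_s)$ there is a divisorial valuation $v$
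with
\begin{align}\label{group}
v(f)>0,\qquad v(h)=0,\qquad A_\omega(v)\le0 .
\end{align}

\begin{theo}\label{T7.1}
Let $h\ne0$ be a Laurent polynomial in $z_1,\dots,z_n$ which is
nonnegative on the compact torus, and let $s>0$ be irrational. Then
$V_s$ is a Mathieu subspace. A Laurent polynomial $f$ lies in its
radical if and only if some linear form vanishes on the exponents of $h$
and is positive on those of $f$.
\end{theo}

\pf Let $0\ne f\in\rad(V_s)$. By Eq.\,(\ref{group}) and Lemma
\ref{L3.4}, $v$ is monomial in $z$. So the linear form
$u\mapsto v(z^u)$ is positive on the exponents of $f$ and nonnegative on
those of $h$. As $h$ is real on the torus, its set of exponents is
symmetric about $0$, and the form vanishes on it.

Conversely, such a linear form defines a one-parameter subgroup of the
torus which preserves the weight $h^s$. For each $g$ and all large $m$,
every monomial of $gf^m$ transforms by a nontrivial character of this
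subgroup. Hence $gf^m\in V_s$.
\epfv

The case $h=1$ is the theorem of \cite{DK}. Irrationality cannot be
dropped. For $h=2-z_1^2-z_1^{-2}$ and $s=1/2$, the variable
$t=(2+z_1+z_1^{-1})/4$ is uniform on $[0,1]$, and Lemma \ref{L5.1} with
$a=1$ and $z=z_2$ gives a counterexample of the kind found in \cite{L2}.

\begin{theo}\label{T7.2}
Let $s\ge0$. The Mathieu Conjecture holds on $SU(2)$ for the measure
$|g_{11}|^{2s}dg$ if and only if $s$ is irrational.
\end{theo}

\pf Here $X=SL_2(\C)$ and $h=g_{11}g_{22}$. The entry $g_{12}$ has the
distribution of a disc factor with parameter $s+1$, and its conjugate is
$-g_{21}$. So for rational $s$ the conjecture fails by Proposition
\ref{P5.2} {\it ii}).

Let $s$ be irrational, $0\ne f\in\rad(V_s)$ and $y=(g_{11},g_{12},h)$.
Up to a constant, $\omega=h\bigwedge_i dy_i/y_i$. By Eq.\,(\ref{group})
and Lemma \ref{L3.4}, $v$ is monomial in $y$. Since $g_{22}=h/g_{11}$
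and $g_{21}=(h-1)/g_{12}$, we can write
$f=\sum g_{11}^ig_{12}^j\phi_{ij}(h)$ with $i,j\in\Z$ and polynomials
$\phi_{ij}$. As $v(f)>0$ and $v(h)=0$, the linear form
$iv(g_{11})+jv(g_{12})$ is positive whenever $\phi_{ij}\ne0$. For any
fixed $g'\in\cO(X)$ and large $m$, the corresponding expansion of
$g'f^m$ therefore has no term with $(i,j)=(0,0)$. The measure is
invariant under left and right translation by diagonal matrices, so all
other terms have integral zero.
\epfv

\begin{thebibliography}{FPYZ}

\bibitem[A]{A} M. F. Atiyah, {\it Resolution of singularities and
division of distributions}, Comm. Pure Appl. Math. {\bf 23} (1970),
145--150.

\bibitem[DEZ]{DEZ} H. Derksen, A. van den Essen and W. Zhao, {\it The
Gaussian Moments Conjecture and the Jacobian Conjecture}, Israel J.
Math. {\bf 219} (2017), 917--928.

\bibitem[DK]{DK} J. J. Duistermaat and W. van der Kallen, {\it Constant
terms in powers of a Laurent polynomial}, Indag. Math. {\bf 9} (1998),
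221--231.

\bibitem[ESY]{ESY} H. Esnault, C. Sabbah and J.-D. Yu, {\it
$E_1$-degeneration of the irregular Hodge filtration}, J. Reine Angew.
Math. {\bf 729} (2017), 171--227.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, {\it Logarithmic de Rham
complexes and vanishing theorems}, Invent. Math. {\bf 86} (1986),
161--194.

\bibitem[EWZ]{EWZ} A. van den Essen, D. Wright and W. Zhao, {\it On the
Image Conjecture}, J. Algebra {\bf 340} (2011), 211--224.

\bibitem[EZ]{EZ} A. van den Essen and W. Zhao, {\it Mathieu subspaces of
univariate polynomial algebras}, arXiv:1012.2017.

\bibitem[FPYZ]{FPYZ} J.-P. Fran\c coise, F. Pakovich, Y. Yomdin and W.
Zhao, {\it Moment vanishing problem and positivity: some examples},
Bull. Sci. Math. {\bf 135} (2011), 10--32.

\bibitem[G]{G} S. Gao, {\it Counterexamples to the Jacobian conjecture
in dimensions greater than two}, arXiv:2608.00222.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, {\it
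D-Modules, Perverse Sheaves, and Representation Theory}, Progr. Math.
{\bf 236}, Birkh\"auser, 2008.

\bibitem[K]{K} M. Kashiwara, {\it B-functions and holonomic systems},
Invent. Math. {\bf 38} (1976), 33--53.

\bibitem[LS]{LS} F. Loeser and C. Sabbah, {\it \'Equations aux
diff\'erences finies et d\'eterminants d'int\'egrales de fonctions
multiformes}, Comment. Math. Helv. {\bf 66} (1991), 458--503.

\bibitem[L1]{L1} C. D. Long, {\it Small counterexamples to the Gaussian
Moments Conjecture}, arXiv:2607.18186.

\bibitem[L2]{L2} C. D. Long, {\it Counterexamples to the $xz$-Conjecture
and the Mathieu Conjecture for $SU(2)$}, arXiv:2607.19012.

\bibitem[L3]{L3} C. D. Long, {\it The Mathieu property for compact
connected Lie groups}, arXiv:2609.16178.

\bibitem[M]{M} O. Mathieu, {\it Some conjectures about invariant theory
and their applications}, S\'emin. Congr. {\bf 2}, Soc. Math. France,
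1997, 263--279.

\bibitem[P]{P} F. Pakovich, {\it On rational functions orthogonal to all
powers of a given rational function on a curve}, Mosc. Math. J. {\bf 13}
(2013), 693--731.

\bibitem[R]{R} R. van Rijn, three-variable counterexample to the
Generalized Vanishing Conjecture (2026), as reported in the MathWorld
entry {\it Generalized Vanishing Conjecture}.

\bibitem[W]{W} M. Wilson, {\it A face-isolation proof of the
two-variable Gaussian Moments Conjecture}, arXiv:2607.23887.

\bibitem[Z]{Z} W. Zhao, {\it Generalizations of the Image Conjecture and
the Mathieu Conjecture}, J. Pure Appl. Algebra {\bf 214} (2010),
1200--1216.

\end{thebibliography}

\end{document}
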